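# The sharp uniqueness class for particle creation at point sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampart, Schmidt, Teufel and Tumulka defined a Hamiltonian for boson creation at a point in ℝ³ by an interior-boundary condition. They asked whether one requirement in its domain, square-summability of the annihilation term $A\psi$, is redundant. We show that it is not: without it the operator has dense graph, and every complex number is an eigenvalue. We then find the optimal replacement. For every real rest energy, the Hamiltonian is self-adjoint on the vectors with $\log^+\|(A\psi)_n\|=o((4/3)^n)$, and symmetry fails if $o$ is replaced by any positive constant. The same results hold for Lampart's model with moving sources. For the fixed source we also determine exactly which polynomial weights on $A\psi$ give a self-adjoint operator.

## 1. Known results and new results

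Throughout, $\mathcal H=\bigoplus_{n\ge0}\mathcal H_n$ is graded by the boson number $N$, and $E_0\in\mathbb R$ is the rest energy. Expressions such as $H\psi$ are computed sector by sector on sequences $\psi=(\psi_n)$, and the result need not lie in $\mathcal H$. Constants $C,c>0$ never depend on $n$.

### The fixed source

Let $\mathcal H_n=L^2_{\rm sym}(\mathbb R^{3n})$ and $g\in\mathbb R\setminus\{0\}$. Let $\Delta_n^*$ be the distributional Laplacian on $(\mathbb R^3\setminus\{0\})^n$, with its maximal $L^2$ domain. Write $\bar\psi_{n+1}(r)$ for the mean of $\psi_{n+1}(y,\cdot)$ over $|y|=r$, and put
$$(A\psi)_n=\sqrt{n+1}\lim_{r\to0}\partial_r\big(r\bar\psi_{n+1}(r)\big),\qquad (B\psi)_n=-4\pi\sqrt{n+1}\lim_{r\to0}r\bar\psi_{n+1}(r),$$
$$(H\psi)_n=(-\Delta_n^*+nE_0)\psi_n+g(A\psi)_n .$$
The maximal domain compatible with the interior-boundary condition (IBC) $B\psi=g\psi$ is
$$D_{\max}=\{\psi\in\mathcal H:\ \psi_n\in D(\Delta_n^*)\ \forall n,\ \ B\psi=g\psi,\ \ H\psi\in\mathcal H\}.$$

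The main theorem of Lampart, Schmidt, Teufel and Tumulka [1, Thm. 1] concerns
$$D_{\rm IBC}=\{\psi\in D_{\max}:A\psi\in\mathcal H\}.$$
It states that $H$ is essentially self-adjoint on $D_{\rm IBC}$, self-adjoint there if $E_0>0$, and bounded below if $E_0\ge0$. The authors add that the condition $A\psi\in\mathcal H$ "might be redundant", but that they cannot show this.

For this model we write $L=d\Gamma(-\Delta+1)$, $a=a(\delta_0)$ and $A_n(\psi)=\|(A\psi)_n\|$.

### Moving sources

Lampart [2] extended the construction to $M$ dynamical sources of mass $m>0$, with coupling 1 and $E_0=1$. Here
$$\mathcal H_n=L^2(\mathbb R^{3M})\otimes L^2_{\rm sym}(\mathbb R^{3n}),\qquad L=-\tfrac1{2m}\Delta_X+d\Gamma(-\Delta+1),\qquad a=\sum_{\mu=1}^M a(\delta_{x_\mu}).$$
He constructs number-preserving operators $T,S$ and a constant $c_0$ with the following properties [2, §2].

**(La)** The operator $K=L+T+c_0$ is self-adjoint on $D(L)$, with $K\ge c>0$. The operator $S$ is symmetric on $D(L^\varepsilon)$ for every $\varepsilon>0$.

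With $G=-(aK^{-1})^*$ and $\phi=(1-G)\psi$, the Hamiltonian with rest energy $E_0$ is
$$(H\psi)_n=K\phi_n+a\phi_{n+1}+\Sigma\psi_n,\qquad \Sigma=S-c_0+(E_0-1)N. \tag{1}$$
The IBC is encoded in the condition $\phi_n\in H^2$. Lampart's theorem is that, for $E_0=1$, $H$ is self-adjoint and bounded below on
$$D_{\rm IBC}=\{\psi\in\mathcal H:\phi\in D(L)\}.$$
For this model we put
$$D_{\max}=\{\psi\in\mathcal H:\ \phi_n\in H^2\ \forall n,\ \ H\psi\in\mathcal H\},\qquad A_n(\psi)=\|a\phi_{n+1}\|.$$

Other work treats Nelson-type models [3], massless fields [4, 5, 6], subcritical polaron models [7] and abstract frameworks [8, 9]. In [2–7] the boson energy is nonnegative, and the domain includes a global condition such as $\phi\in D(L)$. To my knowledge the following were not known:

- the answer to the question of [1];
- the largest admissible growth of the annihilation term;
- self-adjointness for moving point sources with $E_0<0$.

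### Results

**Theorem 1.** *In both models, for every $E_0\in\mathbb R$, the following hold.*

**(a)** *For every $\psi\in D_{\max}$ the limit*
$$\tau(\psi)=\lim_{n\to\infty}(3/4)^n\log^+A_n(\psi)\in[0,\infty]$$
*exists.*

**(b)** *$H$ is self-adjoint on $D=\{\psi\in D_{\max}:\tau(\psi)=0\}$, and $D_{\rm IBC}$ is a core.*

**(c)** *For every $z\in\mathbb C$ and $t>0$ there is a nonzero $\psi\in D_{\max}$ with $H\psi=z\psi$ and $\tau(\psi)\le t$. Consequently, for any sequence $\beta_n\ge1$,*
$$H\text{ is symmetric on }\{\psi\in D_{\max}:A_n(\psi)=O(\beta_n)\}\iff\liminf_{n\to\infty}\,(3/4)^n\log\beta_n=0 .$$

**(d)** *For every $z\in\mathbb C$ and $\xi\in\mathcal H$, the solutions $\psi\in D_{\max}$ of $(H-z)\psi=\xi$ are dense in $\mathcal H$. In particular, $H|_{D_{\max}}$ has dense graph and is not closable.*

**(e)** *For every $\lambda\in\mathbb R$, the operator $H|_{D_{\max}}$ has a self-adjoint restriction, different from $H|_D$, with eigenvalue $\lambda$.*

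The question of [1] therefore has a negative answer for all $g\ne0$ and all $E_0$. The IBC alone does not determine the Hamiltonian: a condition at infinite particle number is also needed. Part (c) is analogous to the Tychonoff–Täcklind uniqueness class for the heat equation.

**Theorem 2.** *For the fixed source and $s\in\mathbb R$, let*
$$D^s=\{\psi\in D_{\max}:(N+1)^{-s}A\psi\in\mathcal H\}.$$
*Then $H$ is self-adjoint on $D^s$ if and only if $s\ge s_*$, where*
$$s_*=-\tfrac14\ \ (E_0>0),\qquad s_*=0\ \ (E_0=0),\qquad s_*=\tfrac12\ \ (E_0<0).$$
*In particular, $H$ is self-adjoint on $D_{\rm IBC}=D^0$ if and only if $E_0\ge0$.*

Apart from standard Fock space facts, the proofs use only (La) and the following result [1, Lemma 6, Prop. 7].

**(Reg)** On $D(\Delta_n^*)$ the limits defining $A$ and $B$ exist as distributions on $(\mathbb R^3\setminus\{0\})^{n-1}$. On $H^2$ one has $A=a$ and $B=0$. If $u\in D(\Delta_n^*)\cap\mathcal H_n$, $Au\in L^2$ and $Bu=0$, then $u\in H^2$.

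## 2. An abstract hierarchy

Let $K=\bigoplus K_n\ge c>0$ be self-adjoint. Let $\mathcal X=\prod_nD(K_n)$, and let $\mathcal X_{\rm fin}$ consist of its finitely supported sequences. Consider
$$(\mathcal T\phi)_n=K\phi_n+a\phi_{n+1}+(Y\phi)_n,\qquad\phi\in\mathcal X,$$
where $a:D(K_{n+1})\to\mathcal H_n$ and $Y:\mathcal X\to\prod\mathcal H_n$ are linear. We assume:

- **(H1)** $\|au\|\le C\|Ku\|^{3/4}\|u\|^{1/4}$.
- **(H2)** $\|(Y\phi)_n\|\le C2^n\max_{j\le n}\|K^{1/8}\phi_j\|$.
- **(H3)** For every $\Lambda\ge1$ and $n$ there is a linear map $R_\Lambda:\mathcal H_n\to D(K_{n+1})$ with
$$\|R_\Lambda\|\le C\Lambda^{-3/4},\qquad\|KR_\Lambda\|\le C\Lambda^{1/4},\qquad\|K^{-1}(1-aR_\Lambda)\|\le C\Lambda^{-1}.$$

Call a sequence $\xi$ *exponentially bounded* if $\|\xi_n\|=O(\rho^n)$ for some $\rho\geq 1$.

**Lemma 3 (dichotomy).** *Let $\phi\in\mathcal X$ satisfy $\|\phi_n\|+\|(\mathcal T\phi)_n\|=O(2^n)$, and put $x_n=\max(1,\|K\phi_0\|,\dots,\|K\phi_n\|)$. Then the limits*
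$$\sigma(\phi)=\lim(3/4)^n\log x_n=\lim(3/4)^n\log^+\|a\phi_{n+1}\|$$
*exist in $[0,\infty]$ and agree. If $\sigma=0$, then $K\phi$ is exponentially bounded. If $\sigma>0$, then for every $\rho$,*
$$\rho^n\big(1+\max_{j\le n}\|a\phi_j\|\big)=o(\|a\phi_{n+1}\|).\tag{2}$$

*Proof.* By (H1), (H2) and interpolation,
$$\|a\phi_n\|\le C2^nx_n^{3/4},\qquad\|K\phi_n+a\phi_{n+1}\|\le C4^nx_n^{1/8}.\tag{3}$$
Since $x_n\ge1$ is nondecreasing, it follows that
$$x_n\le C4^nx_{n+1}^{3/4}.\tag{4}$$
Choose $\gamma$ with $\log x_n\le\frac34\log x_{n+1}+\gamma(n+1)$ for all $n$. Then $t_n=\log x_n-4\gamma(n+4)$ satisfies $t_n\le\frac34t_{n+1}$. So $(3/4)^nt_n$ is nondecreasing, and its limit is $\sigma=\lim(3/4)^n\log x_n\ge0$.

If $\sigma=0$, then every $t_n\le0$. Hence $x_n\le e^{4\gamma(n+4)}$, and the second limit is 0 too.

If $\sigma>0$, then $x_n$ grows faster than every exponential. By (4), $x_{n-1}/x_n\to0$, so $x_n=\|K\phi_n\|$ for large $n$. Now (3) gives $\|a\phi_{n+1}\|/x_n\to1$, and also (2). ∎

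The next lemma shows that the rate in (4) cannot be improved. To solve the $n$-th equation, we absorb the low frequencies of the data in $a\phi_{n+1}$ and the high frequencies in $K\phi_n$.

**Lemma 4 (construction of solutions).**

*(i) For every $t>0$ there is a nonzero $\phi\in\mathcal X$ with $\mathcal T\phi=0$, $\|\phi_n\|=O(2^{-n})$ and $\sigma(\phi)\le t$.*

*(ii) If $\|\xi_n\|=O(2^n)$ and $\delta>0$, there is $\phi\in\mathcal X$ with $\mathcal T\phi=\xi$ and $\|\phi_n\|\le\delta2^{-n}$ for all $n$.*

*Proof.* Let $q\ge2$, and let $(\Lambda_n)$ satisfy
$$\Lambda_0\ge1,\qquad\Lambda_{n+1}\ge q^8\Lambda_n.\tag{5}$$
The constants $C$ below are independent of $q$ and of this sequence. Define weights
$$w_0=1,\qquad w_n=q\Lambda_n^{1/4}w_{n-1},\qquad d_n=w_n/\Lambda_n .$$
Note that $w_n\ge2^n$. We work in the Banach space of sequences with norm $\|\xi\|_w=\sup_n\|\xi_n\|/w_n$.

On $\mathcal H_n$ put $R_n=R_{\Lambda_{n+1}}$ and $J_n=K^{-1}(1-aR_n)$, so that $KJ_n+aR_n=1$. By (H1) and (H3), $\|aR_n\|\le C$. Therefore
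$$\|J_n\|\le C\Lambda_{n+1}^{-1},\quad\|KJ_n\|\le C,\quad\|aJ_n\|\le C\Lambda_{n+1}^{-1/4},$$
$$\|K^{1/8}J_n\|\le C\Lambda_{n+1}^{-7/8},\quad\|K^{1/8}R_n\|\le C.$$

Set $(\mathcal P\xi)_n=R_{n-1}\xi_{n-1}+J_n\xi_n$, where terms with index $-1$ are zero. Then $\mathcal T\mathcal P=1+\mathcal E$, with
$$(\mathcal E\xi)_n=KR_{n-1}\xi_{n-1}+aJ_{n+1}\xi_{n+1}+(Y\mathcal P\xi)_n .$$
For $\|\xi\|_w\le1$ the three terms are bounded, respectively, by
$$C\Lambda_n^{1/4}w_{n-1},\qquad Cq(\Lambda_{n+1}/\Lambda_{n+2})^{1/4}w_n,\qquad C2^n\big(w_{n-1}+\Lambda_{n+1}^{-7/8}w_n\big).$$
By (5) and $\Lambda_n\ge q^{8n}$, each is at most $Cw_n/q$. For large $q$ we thus have $\|\mathcal E\|_w\le\frac12$, and $\mathcal Q=\mathcal P(1+\mathcal E)^{-1}$ is a right inverse of $\mathcal T$. It satisfies
$$\|(\mathcal Q\xi)_n\|\le Cq^{-1}d_n\|\xi\|_w,\qquad\|K(\mathcal Q\xi)_n\|\le Cw_n\|\xi\|_w .\tag{6}$$
Moreover $d_n/d_{n-1}=q\Lambda_{n-1}\Lambda_n^{-3/4}$.

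(i) Fix $\zeta=(\zeta_0,0,0,\dots)$ with $0\ne\zeta_0\in D(K_0)$. By (H2), $\|\mathcal T\zeta\|_w\le C\|K\zeta_0\|$. The sequence $\phi=\zeta-\mathcal Q\mathcal T\zeta$ solves $\mathcal T\phi=0$. Since $d_0\le1$, (6) lets us fix $q$ so large that $\phi_0\ne0$ for every sequence satisfying (5).

Now take
$$\Lambda_n=q^{8n}\quad(n<n_0),\qquad\Lambda_n=\exp\big(t(4/3)^n-n\big)\quad(n\ge n_0),$$
with $n_0$ so large that (5) holds. For $n>n_0$ we have $d_n/d_{n-1}=qe^{1-n/4}$, so $d_n=O(2^{-n})$. By (6), $\|\phi_n\|=O(2^{-n})$ and $\|K\phi_n\|=O(\Lambda_n)$. Hence $\sigma(\phi)\le t$.

(ii) Take $\Lambda_n=\lambda^{2^n}$ with $\lambda\ge q^8$. Then $d_0=1/\lambda$ and $d_n/d_{n-1}=q\Lambda_{n-1}^{-1/2}\le\frac12$. Also $\|\xi\|_w\le\sup_n2^{-n}\|\xi_n\|$. So $\phi=\mathcal Q\xi$ has the required properties for large $\lambda$. ∎

**Lemma 5.** *Let $L$ and $a$ be as in either model. Let $K\ge c>0$ be self-adjoint and number-preserving, with $D(K)=D(L)$. Then (H1) and (H3) hold.*

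*Proof.* By the closed graph theorem, the norms $\|Ku\|$ and $\|(L+1)u\|$ are equivalent.

(H1) is a version of the estimates in [2, 3]. For $p(k)=k^2(k^2+\lambda)$, the Cauchy–Schwarz inequality in momentum space gives
$$\|a(\delta_x)u\|^2\le C\int\frac{dk}{p(k)}\;\langle u,d\Gamma(p)u\rangle\le C\lambda^{-1/2}\big(\|Lu\|^2+\lambda\|Lu\|\|u\|\big).$$
For a moving source, the first inequality is applied at fixed $X$ and then integrated. Now choose $\lambda=\|Lu\|/\|u\|$.

For (H3), regard the fixed source as $M=1$ with $x_1=0$ frozen. Define $e_X\in L^2(\mathbb R^3)$ by
$$\hat e_X(k)=(2\pi)^{-3/2}\,\mathbf 1_{k^2\le\Lambda}\sum_\mu e^{-ikx_\mu}.$$
Let $\theta$ be the autocorrelation of the indicator of $\{|k|\le\frac12\}$, normalized by $\theta(0)=1$. Then $0\le\theta\le\mathbf 1_{|k|\le1}$ and $\hat\theta\ge0$. Hence, uniformly in $X$,
$$\|e_X\|^2\ge(2\pi)^{-3}\sum_{\mu,\nu}\int\theta(k/\sqrt\Lambda)\,e^{ik(x_\mu-x_\nu)}dk\ge c\Lambda^{3/2}.$$

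On $\mathcal H_n$ let $P=\mathbf 1(L\le\Lambda)$ and $Z=a^*(e_X)P$. Vectors in the range of $Z$ have Fourier support in $\{L\le C\Lambda\}$. All their boson momenta satisfy $k_j^2\le\Lambda$, so $a=a(e_X)$ on them. Thus
$$PaZ=Z^*Z=Pa(e_X)a^*(e_X)P\ge c\Lambda^{3/2}P .$$

Put $R_\Lambda=Z(Z^*Z)^{-1}P$, with the inverse taken on the range of $P$. Then $\|R_\Lambda\|\le C\Lambda^{-3/4}$ and $\|KR_\Lambda\|\le C\Lambda^{1/4}$, so $\|aR_\Lambda\|\le C$ by (H1). Finally, $PaR_\Lambda=P$ gives $1-aR_\Lambda=(1-P)(1-aR_\Lambda)$, and
$$\|K^{-1}(1-P)\|\le\Lambda^{-1}\|LK^{-1}\|. \qquad ∎$$

## 3. The fixed source: Theorem 1(a), (b) and Theorem 2

In this section $K=L+1$, so $\mathcal X$ consists of the sequences with components in $H^2$.

### 3.1 Reduction to the hierarchy

Let $h=-\Delta+E_0$, $\omega(k)=k^2+E_0$ and $\kappa^2=|E_0|+1$. Define real functions $v,f\in L^2(\mathbb R^3)$ by
$$\hat v=g(2\pi)^{-3/2}\mathbf 1_{|k|\le\kappa},\qquad\hat f=-g(2\pi)^{-3/2}\mathbf 1_{|k|>\kappa}/\omega .$$
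Then $hf=v-g\delta_0$ and $\langle f,v\rangle=0$. Moreover $f+ge^{-|y|}/(4\pi|y|)\in H^2$. So $Bf=g$, and $\alpha=Af$ is a real number. Put $b=a(f)$.

As maps between $\mathcal H_n$ and $\mathcal H_{n+j}$, the operators $b^{*j}/j!$ and $b^j/j!$ have norm at most
$$\|f\|^j\binom{n+j}{j}^{1/2}(j!)^{-1/2}\le\|f\|^j\,2^{(n+j)/2}(j!)^{-1/2}.\tag{7}$$
The maps $e^{\pm b^*}$ are finite sums in each sector and are mutually inverse on $\prod\mathcal H_n$. By (7),
$$\|(e^{\pm b^*}\xi)_n\|\le C2^{n/2}\max_{j\le n}\|\xi_j\|,\qquad\|e^{b^*}\xi\|\le C\sum_n2^{n/2}\|\xi_n\|.\tag{8}$$

Consider the sequences with $\psi_n\in D(\Delta_n^*)\cap\mathcal H_n$ whose boundary values $A\psi$, $B\psi$ have all components in $L^2$. The formula
$$(b^*\psi)_n=n^{-1/2}\sum_jf(y_j)\,\psi_{n-1}(y_1,\dots,\widehat{y_j},\dots,y_n)$$
shows that $b^*$ preserves this class, and that on it
$$[B,b^*]=g,\qquad[A,b^*]=\alpha,\qquad[-\Delta^*+E_0N,\,b^*]=a^*(v).$$
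The right-hand sides commute with $b^*$. In particular $(B-g)e^{b^*}=e^{b^*}B$. By (Reg), a sequence $\psi$ in this class satisfies the IBC exactly when $\psi=e^{b^*}\phi$ with $\phi\in\mathcal X$. In that case
$$A\psi=e^{b^*}(a+\alpha)\phi,\qquad H\psi=e^{b^*}\mathcal T\phi,\qquad\mathcal T=d\Gamma(h)+ga+a^*(v)+g\alpha .\tag{9}$$

Every $\psi\in D_{\max}$ lies in this class, because $g\ne0$. By Lemma 5, $\mathcal T-z$ satisfies (H1)–(H3) for every $z\in\mathbb C$, with $ga$ in place of $a$.

For $\psi\in D_{\max}$, (8) and (9) show that Lemma 3 applies to $\phi$, and that
$$\|(A\psi)_n-a\phi_{n+1}\|\le C2^n\big(1+\max_{j\le n}\|a\phi_j\|\big).$$
In both cases of Lemma 3 this gives $\tau(\psi)=\sigma(\phi)$. This proves Theorem 1(a).

### 3.2 A self-adjoint operator containing $H|_D$

We use the standard dressing of van Hove Hamiltonians [1, 10]. Put
$$\Phi=a(v)+a^*(v),\qquad V=d\Gamma(h)+\Phi+g\alpha\quad\text{on }\mathcal X_{\rm fin}.$$

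The operator $V$ is essentially self-adjoint, by Carleman's argument for Jacobi matrices. Indeed, if $V^*\chi=\pm i\chi$, then $\chi\in\mathcal X$ and the equation holds in each sector. Taking imaginary parts gives
$$\sum_{j\le n}\|\chi_j\|^2\le C\sqrt{n+1}\,\|\chi_n\|\|\chi_{n+1}\|.$$
The right side has lower limit zero, so $\chi=0$.

Let $W=e^{b^*-b}$ be the unitary Weyl operator. On finite-particle vectors it equals $e^{-\|f\|^2/2}e^{b^*}e^{-b}$. The map $e^{-b}$ is a bijection of $\mathcal X_{\rm fin}$. On that space $[d\Gamma(h),b]=ga-a(v)$, while $a$ and $a^*(v)$ commute with $b$. Therefore
$$\mathcal Te^{-b}=e^{-b}V,\qquad HW=WV,\qquad AW=W(a+\alpha)\qquad\text{on }\mathcal X_{\rm fin}.\tag{10}$$
So $\mathbf H=W\overline VW^*$ is self-adjoint, and it agrees with $H$ on the core $\mathcal C=W\mathcal X_{\rm fin}\subset D_{\rm IBC}$.

**Claim: $H|_D\subset\mathbf H$.** By (7), the series for $(e^b\xi)_n$ converges absolutely whenever $\xi$ is exponentially bounded. For all $\xi\in\mathcal H$ we have
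$$(W^*\xi)_n=e^{\|f\|^2/2}\big(e^be^{-b^*}\xi\big)_n ,\tag{11}$$
because both sides are continuous in $\xi$, by (7) and (8), and they agree on $\mathcal C$.

Let $\psi=e^{b^*}\phi\in D$. By Lemma 3, $K\phi$ is exponentially bounded. Let $\phi^r$ be the truncation of $\phi$ to $n\le r$. Then $\phi^r$ and $\mathcal T\phi^r$ are exponentially bounded uniformly in $r$, and converge in each sector to $\phi$ and $\mathcal T\phi$. For $\chi\in\mathcal X_{\rm fin}$, (10) gives
$$\langle V\chi,e^b\phi^r\rangle=\langle\chi,e^b\mathcal T\phi^r\rangle .$$
Dominated convergence, (9) and (11) yield $\langle V\chi,W^*\psi\rangle=\langle\chi,W^*H\psi\rangle$. Since $V^*=\overline V$, the claim follows.

### 3.3 The weighted bound

**Lemma 6.** *For $\chi\in\mathcal X_{\rm fin}$, put $\|\chi\|_V=\|V\chi\|+\|\chi\|$. Then*
$$\|(N+1)^{-s_*}(a+\alpha)\chi\|\le C\|\chi\|_V .$$

*Proof for $E_0\ge0$.* Since $\hat v/|k|\in L^2$, the field $\Phi$ is bounded relative to $(d\Gamma(-\Delta)+1)^{1/2}$. Hence $\|d\Gamma(h)\chi\|\le C\|\chi\|_V$. The proof of (H1) works with $d\Gamma(-\Delta)$ in place of $L$, so
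$$\|a\chi_n\|\le C\|d\Gamma(h)\chi_n\|^{3/4}\|\chi_n\|^{1/4}.$$
This settles $E_0=0$. For $E_0>0$, use in addition $nE_0\|\chi_n\|\le\|d\Gamma(h)\chi_n\|$.

*Proof for $E_0<0$.* Now $d\Gamma(h)=L-\kappa^2N$. Choose a Lipschitz function $0\le\zeta\le1$ that equals 1 on $[0,2\kappa^2]$ and 0 on $[3\kappa^2,\infty)$. Put
$$F(n,\ell)=(n+1)^{-1/2}\zeta\Big(\frac{\ell}{n+1}\Big),\qquad\chi'=F(N,L)\chi,\qquad\chi''=(N+1)^{-1/2}\chi-\chi' .$$
It suffices to bound $a\chi'$ and $a\chi''$ by $C\|\chi\|_V$.

On the Fourier support of $\chi''$ we have $d\Gamma(h)\ge L/2$. Since $(N+1)^{-1/2}\Phi$ is bounded,
$$\|a\chi''\|\le C\|L\chi''\|\le C\|(N+1)^{-1/2}d\Gamma(h)\chi\|\le C\|\chi\|_V .$$

For $0\le\delta\le\kappa^2+1$ we have $|F(n+1,\ell+\delta)-F(n,\ell)|\le C(n+1)^{-3/2}$. The function $\hat v$ is supported in $|k|\le\kappa$. Taking absolute values of momentum-space kernels therefore shows that $(N+1)[\Phi,F(N,L)]$ is bounded. So
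$$\xi=(V-i)\chi'=F(N,L)(V-i)\chi+[\Phi,F(N,L)]\chi$$
satisfies $\|(N+1)^{1/2}\xi\|\le C\|\chi\|_V$. Since $\xi$ is supported in $\{L\le C(N+1)\}$, also $\|L^{1/2}\xi\|\le C\|\chi\|_V$.

Let $a_k$ be the pointwise annihilation operator in momentum space, so that $a\chi'=(2\pi)^{-3/2}\int a_k\chi'\,dk$. The pull-through formula gives, for almost every $k$,
$$a_k\chi'=(\overline V+\omega(k)-i)^{-1}\big(a_k\xi-\hat v(k)\chi'\big).$$
By the spectral theorem and the substitution $u=k^2$, every $\eta\in\mathcal H$ satisfies
$$\int\|(\overline V+\omega(k)+i)^{-1}\eta\|^2\,\frac{dk}{|k|}\le2\pi^2\|\eta\|^2 .$$
Pairing $a\chi'$ with $\eta$ and using Cauchy–Schwarz, we obtain
$$\|a\chi'\|^2\le C\int|k|\,\|a_k\xi-\hat v(k)\chi'\|^2dk\le C\big(\|L^{1/2}\xi\|^2+\|\chi\|^2\big)\le C\|\chi\|_V^2 .\qquad∎$$

The operators $W^{\pm1}$ are bounded in each norm $\|(N+1)^s\cdot\|$ with $|s|\le1$. This follows from $W^*NW=N+b+b^*+\|f\|^2$ and its analogue for $-f$, by interpolation and duality. Thus Lemma 6 and (10) give
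$$\|(N+1)^{-s_*}A\psi\|\le C(\|\mathbf H\psi\|+\|\psi\|),\qquad\psi\in\mathcal C.\tag{12}$$

Let $\psi^j\in\mathcal C$ converge to $\psi\in D(\mathbf H)$ in graph norm, and put $\phi^j=e^{-b^*}\psi^j$. By (9) and (12), the sequences $\phi^j$, $a\phi^j$ and $\mathcal T\phi^j$ converge in each sector. Hence $\phi^j$ converges in $H^2$ in each sector. It follows that $\psi\in D^{s_*}$, that $H\psi=\mathbf H\psi$, and that (12) holds for $\psi$.

For $s\ge s_*$ we conclude that
$$D(\mathbf H)\subset D^{s_*}\subset D^s\subset D\subset D(\mathbf H).$$
Since also $\mathcal C\subset D_{\rm IBC}\subset D$, this proves Theorem 1(b) and the sufficiency in Theorem 2.

### 3.4 Necessity in Theorem 2

Suppose $H$ is self-adjoint on $D^s$. Since $D^s\subset D$, we have $D^s=D$. The spaces $D^s$ increase with $s$, so it suffices to exclude $-1\le s<s_*$.

By (12), each component of $A\psi$ is continuous in the graph norm. The closed graph theorem and (10) then give
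$$\|(N+1)^{-s}(a+\alpha)\chi\|\le C\|\chi\|_V,\qquad\chi\in\mathcal X_{\rm fin}.$$

We test this inequality on $\chi=(r!)^{-1/2}a^*(p)^r\chi_0$, where:

- $p$ is an odd unit vector with $\hat p$ supported in $\{|k|\le\kappa\}$;
- $\chi_0\in\mathcal H_n$ has all its momenta in a bounded subset of $\{|k|>\kappa\}$.

We have $p(0)=\langle v,p\rangle=0$ and $a(p)\chi_0=a(v)\chi_0=0$. Hence $\|\chi\|=\|\chi_0\|$, $\|a\chi\|=\|a\chi_0\|$ and $\|\Phi\chi\|=\|v\|\|\chi\|$. Since $a\chi$ and $\chi$ lie in different sectors,
$$(n+r)^{-s}\|a\chi_0\|\le C\big(\|d\Gamma(h)\chi\|+\|\chi_0\|\big).\tag{13}$$

*Case $E_0>0$.* Take $n=1$, and let $\hat\chi_0$ be the normalized indicator of $\{r<k^2<2r\}$. Then $\|a\chi_0\|=cr^{3/4}$, while the right side of (13) is $O(r)$. So $s\ge-\frac14$.

*Case $E_0=0$.* Take $n=1$, fix $\chi_0$ with $\chi_0(0)\ne0$, and let $\hat p$ be supported in $\{k^2\le1/r\}$. The right side of (13) is bounded in $r$. So $s\ge0$.

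*Case $E_0<0$.* Fix an integer $j$ with $\lambda=j|E_0|/2>2$. Choose a radial unit vector $u$ with $\hat u\ge0$ such that $\omega(k)-\lambda$ is uniformly distributed on $[-1,1]$ under the probability measure $|\hat u|^2dk$. Then $u(0)>0$, and $\hat u$ is supported in $\{|k|>\kappa\}$. Put
$$S_n=\sum_{i\le n}(\omega(k_i)-\lambda),\qquad\hat\chi_0=\mathbf 1_{|S_n|\le2}\,\hat u^{\otimes n},\qquad r=jn .$$
Let $\hat p$ be supported where $\big|\omega(k)+|E_0|/2\big|\le1/r$. Then $|d\Gamma(h)|\le3$ on the Fourier support of $\chi$.

Where $|S_{n-1}|\le1$, the Fourier transform of $a\chi_0$ equals $\sqrt n\,u(0)\,\hat u^{\otimes(n-1)}$. The density of $S_{n-1}$ is even and log-concave, hence nonincreasing on $[0,\infty)$. Therefore
$$\mathbb P(|S_{n-1}|\le1)\ge\tfrac13\mathbb P(|S_{n-1}|\le3)\ge\tfrac13\mathbb P(|S_n|\le2)=\tfrac13\|\chi_0\|^2 .$$
So $\|a\chi_0\|\ge c\sqrt n\,\|\chi_0\|$, and (13) forces $s\ge\frac12$.

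This completes the proof of Theorem 2. ∎

## 4. Moving sources: Theorem 1(a), (b)

Now $K$ is Lampart's operator, and Lemma 5 gives (H1) and (H3).

### 4.1 Reduction to the hierarchy

We first derive some bounds of the kind used in [2]. Since $\|(N+1)u\|\le C\|Ku\|$, we have $K_n\ge c(n+1)$. By (H1),
$$\|G|_{\mathcal H_n}\|\le C(n+1)^{-1/4},\qquad\|G^j\|\le C^j(j!)^{-1/4}.\tag{14}$$
So $U=(1-G)^{-1}=\sum_jG^j$ is bounded, and $\|NU\chi\|\le C\|(N+1)\chi\|$.

Summing (H1) over dyadic spectral intervals of $K$ shows that $aK^{-7/8}$ is bounded. Hence $K^{1/8}G$ is bounded. By interpolation $D(K^{1/8})=D(L^{1/8})$, and by the closed graph theorem $SK^{-1/8}$ is bounded.

For $\psi=U\phi$ with $\phi\in\mathcal X$ we have $\psi_n=\phi_n+G\psi_{n-1}$. Therefore
$$\|\Sigma\psi_n\|\le C\big(\|K^{1/8}\phi_n\|+\|\psi_{n-1}\|+n\|\psi_n\|\big).\tag{15}$$
This bound needs only $\phi_n\in D(K^{1/8})$.

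It follows that $Y=(\Sigma-z)U$ satisfies (H2), and (1) reads
$$(H-z)U\phi=K\phi+a\phi+Y\phi .\tag{16}$$
Lemma 3 proves Theorem 1(a). The same bounds show that the dense space $\mathcal C=U\mathcal X_{\rm fin}$ satisfies $\mathcal C\subset D_{\rm IBC}\subset D$.

Let $\psi=U\phi$ and $\eta=U\chi$ with $\phi,\chi\in\mathcal X$. Since $a=-G^*K$,
$$\sum_{n\le r}\langle\eta_n,K\phi_n+a\phi_{n+1}\rangle=\sum_{n\le r}\langle\chi_n,K\phi_n\rangle+\langle\eta_r,a\phi_{r+1}\rangle .$$
As $K$ and $\Sigma$ are symmetric, we obtain the Green identity
$$\sum_{n\le r}\big[\langle\eta_n,(H\psi)_n\rangle-\langle(H\eta)_n,\psi_n\rangle\big]=\langle\eta_r,a\phi_{r+1}\rangle-\langle a\chi_{r+1},\psi_r\rangle .\tag{17}$$

### 4.2 $H$ is symmetric on $D$

Let $\psi=U\phi\in D$, and put $y_n=\|K\phi_n\|/(n+1)$. By Lemma 3, $y_n=O(\rho^n)$ for some $\rho\ge1$. Fix $0<\delta<1/\rho$. By (1), (15), (H1) and Young's inequality,
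$$y_n\le\delta y_{n+1}+e_n\qquad\text{for some }(e_n)\in\ell^2 .$$
Iterating gives $y_n\le\sum_{j\ge0}\delta^je_{n+j}$, so $(y_n)\in\ell^2$.

For $\psi,\eta\in D$, the right side of (17) divided by $r+1$ is therefore absolutely summable in $r$. The left side converges to $\langle\eta,H\psi\rangle-\langle H\eta,\psi\rangle$. This limit must be zero.

### 4.3 The adjoint of $H|_{\mathcal C}$ is contained in $H|_D$

Let $\psi$ lie in the domain of the adjoint, with image $\xi$, and put $\phi=(1-G)\psi$. In this subsection constants may depend on $\psi$. For $\chi\in D(K_n)$ and $\eta=U\chi$ we have $H\eta=(1-G^*)K\chi+\Sigma\eta$. Hence
$$\langle K\chi,\phi_n\rangle=\langle\eta,\xi\rangle-\langle\Sigma\eta,\psi\rangle .\tag{18}$$

By (15), the right side is at most $C(n+1)\|K^{1/8}\chi\|$ in modulus. So $\phi_n\in D(K^{7/8})$, with $\|K^{7/8}\phi_n\|\le C(n+1)$. Then (15) applies to $\psi$ and gives $\|\Sigma\psi_n\|\le C(n+1)$. By (14),
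$$|\langle\Sigma\eta,\psi\rangle|\le\sum_j|\langle G^j\chi,\Sigma\psi_{n+j}\rangle|\le C(n+1)\|\chi\| .$$
Returning to (18), we find that $\phi_n\in D(K)$ and $\|K\phi_n\|\le C(n+1)$.

The sequence $u=H\psi-\xi$ is thus well defined, with $\|u_n\|\le C(n+1)$. Let $r\to\infty$ in (17) with $\eta=U\chi$. The boundary terms vanish by (14), so $\sum_j\langle G^j\chi,u_{n+j}\rangle=0$. Since $\chi\in D(K_n)$ is arbitrary,
$$p_n:=\sum_{j\ge0}G^{*j}u_{n+j}=0\qquad\text{for all }n .$$
Hence $u_n=p_n-G^*p_{n+1}=0$. So $H\psi=\xi\in\mathcal H$, and $\tau(\psi)=0$.

We have shown
$$H|_D\subset(H|_D)^*\subset(H|_{\mathcal C})^*\subset H|_D .$$
Thus $H|_D$ is self-adjoint, with core $\mathcal C\subset D_{\rm IBC}$. This proves Theorem 1(b). ∎

## 5. Proof of Theorem 1(c)–(e)

We treat both models together. Apply Lemma 4 to the hierarchy for $H-z$, given by (9) or (16). Set $\psi=e^{b^*}\phi$ or $\psi=U\phi$, respectively. Both maps are injective. By (8) or (14),
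$$\|\psi\|\le C\sup_n2^n\|\phi_n\| .$$

**(c)** Lemma 4(i) gives a nonzero $\psi\in D_{\max}$ with $H\psi=z\psi$ and $\tau(\psi)=\sigma(\phi)\le t$.

Suppose $\liminf(3/4)^n\log\beta_n=0$. Then $A_n(\psi)=O(\beta_n)$ forces $\tau(\psi)=0$ by (a), and symmetry follows from (b).

Suppose instead that the lower limit exceeds some $t>0$. Then the eigenvector just constructed for $z=i$ satisfies $A_n(\psi)=O(\beta_n)$. A symmetric operator has no eigenvalue $i$.

**(d)** Apply Lemma 4(ii) to $e^{-b^*}\xi$ in the fixed model, and to $\xi$ in the moving model. This shows that, for every $\xi\in\mathcal H$, the equation $(H-z)\psi=\xi$ has solutions in $D_{\max}$ of arbitrarily small norm.

Given $\eta$ in the dense space $\mathcal C$, add to it a small solution with right-hand side $\xi-(H-z)\eta$. The sum solves $(H-z)\psi=\xi$ and is as close to $\eta$ as we wish.

**(e)** By (d), the kernel of $H-\lambda$ in $D_{\max}$ is dense. If it were contained in $D$, the closed operator $H|_D$ would equal $\lambda$ on all of $\mathcal H$, contradicting (c). So there is $w\in D_{\max}\setminus D$ with $Hw=\lambda w$.

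The functional $\psi\mapsto\langle w,(H-\lambda)\psi\rangle$ on $D$ is continuous in the graph norm. It is not continuous in the norm of $\mathcal H$, because $H|_D$ is self-adjoint and $w\notin D$. Its kernel $D_w$ is therefore dense in $\mathcal H$. The operator $H|_{D_w}$ is closed and symmetric, with deficiency indices $(1,1)$.

By the definition of $D_w$, the restriction of $H$ to $D_w+\mathbb Cw$ is a proper symmetric extension of $H|_{D_w}$. It is therefore self-adjoint. It has the eigenvector $w\notin D$, with eigenvalue $\lambda$. ∎
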